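# Exact black-hole binary initial data with post-Newtonian waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puncture data that carry the post-Newtonian (PN) waves of a binary's earlier inspiral violate the Einstein constraints, and the holes lose mass when these data are evolved. The hybrid prescription of Mundim *et al.* reduces the loss but does not remove the violation. We prove that, at all sufficiently large separations, both constraints have an exact solution in the ADM-TT gauge. The hole masses are prescribed, and the PN wave field is left unchanged, including the waves emitted in the infinite past. The solution is the limit of an iteration that uses only flat Green functions and gains a factor $v^2$ per step, where $v$ is the orbital speed. Away from the holes it differs from the PN data only beyond the order that those data retain. The horizon masses equal the prescribed masses up to $O(v^3)$. For a quasi-circular inspiral the ADM energy equals their sum up to $O(v^3)$, so the waves account for the binding energy. We also find an attenuation function that lowers the Hamiltonian violation of the hybrid data near the holes from $O(v^2)$ to $O(v^4)$.

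## 1. Introduction

Since the first successful black-hole binary evolutions [1–3], numerical relativity has become a main source of waveforms for gravitational-wave astronomy. Many simulations start from conformally flat Bowen-York (BY) punctures [4, 5]. These solve the constraints, but they contain none of the waves emitted before the simulation begins. The resulting transient remains a concern in the most accurate current codes, which use other wave-free data [6].

The missing waves can be supplied by PN theory in the ADM transverse-traceless (ADM-TT) gauge [7, 8]. Tichy *et al.* [9] put the PN fields in puncture form, and Kelly *et al.* [10] extended them to the wave zone. In evolutions the holes lost mass [11], an effect associated with constraint violation [12]. Mundim *et al.* [13] reduced this loss by using the BY conformal factor and attenuating the waves near the holes. Both [11] and [13] left the solution of the full constraints to future work.

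Reifenberger and Tichy [14] found similar mass drifts with the asymptotically matched data of [15]. The constraints have been solved numerically for tidally deformed holes [16] and for superposed boosted holes [17], but without the waves of the inspiral. Analytic approaches include the waveless skeleton approximation [18] and PN-based free data [19]. Gluing theorems give exact data with several holes [20–22], but they do not prescribe the radiation of an inspiral.

The closest earlier work is the numerical application of York's conformal projection to the PN data [9]. The review [23] also discusses evolutions with waves. That approach leaves three problems open:

- the existence of a solution is assumed, and is tested only on finite grids;
- the projection changes the wave field and takes the data out of the ADM-TT gauge;
- the metric moves by about as much as the $O(v^4)$ terms one wanted to include, unless a free rescaling is tuned.

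In this paper we resolve all three for widely separated nonspinning holes. The results are analytic, and we report no evolutions.

Sections 2 and 3 recall the BY and PN data. Section 4 bounds the waves produced by an infinitely long inspiral. Section 5 computes the violation in the hybrid data, improves the attenuation function, and constructs the exact solution. Section 6 derives its horizon masses, PN accuracy and total mass, and Section 7 discusses what remains open.

## 2. BY Initial Data

We set $G=c=1$, fix masses $m_1,m_2>0$ with $m_1+m_2=1$, and place punctures at $x_1,x_2$. Write

$$r_a=|x-x_a|,\quad d=|x_1-x_2|,\quad v=d^{-1/2},\quad \rho=\min(r_1,r_2),\quad s=1+\rho .$$

The momenta satisfy $|p_a|\lesssim v$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the masses and on the constants in our hypotheses, but never on $v$. Norms and contractions are Euclidean.

With $r=|x|$ and $n=x/r$, the BY tensor is

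$$\mathsf A^{ij}(x;p)=\frac{3}{2r^2}\left[p^in^j+p^jn^i-(\delta^{ij}-n^in^j)\,p\cdot n\right].\tag{1}$$

It is trace-free and longitudinal, and $\partial_j\mathsf A^{ij}=8\pi p^i\delta(x)$. Put $A_a=\mathsf A(x-x_a;p_a)$ and $A_{\rm BY}=A_1+A_2$. The BY metric is $\psi^4\delta_{ij}$, where

$$\psi=1+\frac{\mu_1}{2r_1}+\frac{\mu_2}{2r_2}+u\tag{2}$$

solves $-\Delta\psi=\frac18\psi^{-7}|A_{\rm BY}|^2$ away from the punctures.

Inversion about $x_a$ turns the puncture into an asymptotically flat end of mass $\mu_ac_a$ [5, 24], with $c_a$ as below. We always fix the bare masses $\mu_a$ by

$$\mu_ac_a=m_a,\qquad c_a=1+u(x_a)+\frac{\mu_b}{2d}\quad(b\ne a).\tag{3}$$

For small $v$ and small $u(x_1),u(x_2)$, the implicit function theorem gives a unique solution of (3) near $(m_1,m_2)$. It is uniformly Lipschitz in the $u(x_a)$.

We also use the single-hole factor $\psi_a=1+m_a/2r_a$, the shell $U_a=\{m_a/4<r_a<m_a\}$ and the ball $D_a=\{r_a<d/4\}$.

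## 3. PN Initial Data in ADM-TT Gauge

In the ADM-TT gauge the metric and its conjugate momentum density are

$$\gamma_{ij}=\psi^4\delta_{ij}+h_{ij},\qquad \pi^{ij}=-\psi^{-4}A^{ij},\tag{4}$$

where $h$ is transverse and traceless (TT) and $A$ is trace-free. The PN data [9, 10] are

$$\psi_{\rm PN}=1+\sum_a\frac{E_a}{2r_a},\qquad E_a=m_a+\frac{p_a^2}{2m_a}-\frac{m_1m_2}{2d},\qquad A_{\rm PN}=A_{\rm BY}+\sigma,\tag{5}$$

$$\sigma=-\tfrac12\dot h+\Pi\left[\frac{4m_1A_2}{r_1}+\frac{4m_2A_1}{r_2}\right].\tag{6}$$

Here $\Pi$ is the flat TT projector. The self terms $m_aA_a/r_a$ are longitudinal and have been omitted. On trace-free tensors $\Pi=\Delta^{-2}\mathcal D$, where

$$(\mathcal DX)_{ij}=\Delta^2X_{ij}-2\Delta\partial_k\partial_{(i}X_{j)k}+\tfrac12(\delta_{ij}\Delta+\partial_i\partial_j)\partial_k\partial_lX_{kl}.\tag{7}$$

We need two elementary facts about TT tensors. Let $\langle\cdot\rangle$ be the mean over a sphere about $x_a$ of radius less than $d$. Let $n$ be its normal, and write $T_{nn}=T_{ij}n^in^j$.

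**Lemma 1.** *Let $T$ be locally integrable, smooth away from the punctures, and TT as a distribution. Then*

$$\langle T_{nn}\rangle=0,\qquad \langle T_{nn}n\rangle=0,\qquad \langle A_a^{ij}T_{ij}\rangle=0 .$$

*Proof.* For each conformal Killing vector $\xi$, the field $T_{ij}\xi^j$ is divergence-free and so has zero flux. Translations give $\langle T_{ij}n^j\rangle=0$, and the dilation gives the first identity. The fields $2(e\cdot y)y-|y|^2e$, with $y=x-x_a$ and $e$ constant, then give the second. The third follows from $A_a^{ij}T_{ij}=\frac{3}{2r_a^2}\left[2T_{ij}p_a^in^j+(p_a\cdot n)T_{nn}\right]$. ∎

**Lemma 2.** *Let $\nu=1$ or $2$. If $|\partial^lT|\lesssim\rho^{-\nu-l}$ for all $l\ge0$, the same bounds hold for $\Pi T$.*

*Proof.* The operator $\Pi$ is a singular integral with a kernel of degree $-3$. Split $T$ smoothly into a part supported in $|y-x|<\rho(x)/2$ and a part supported in $|y-x|>\rho(x)/4$. The first obeys the bound by rescaling. The second contributes at most a constant times

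$$\int_{|y-x|>\rho(x)/4}|x-y|^{-3-l}\left(r_1^{-\nu}+r_2^{-\nu}\right)(y)\,d^3y\lesssim\rho(x)^{-\nu-l}.\qquad∎$$

## 4. Encoding the Past History of the Binary

Let $z_a(\tau)$, $\tau\le0$, be the trajectories, with $z_a(0)=x_a$. Their separation is $r_{12}$ and their relative direction is $n_{12}$. The effective source of [10] places on each trajectory the stress

$$S_a=\text{trace-free part of }\ \frac{p_a\otimes p_a}{m_a}-\frac{m_1m_2}{2r_{12}}\,n_{12}\otimes n_{12}.$$

At a time $\lambda$ in the past, the amplitude and frequency of an inspiral are of the size

$$\kappa(\lambda)=v^2(1+v^8\lambda)^{-1/4},\qquad\omega(\lambda)=v^3(1+v^8\lambda)^{-3/8}.$$

We assume that at $\tau=-\lambda$, for every $l\geq0$,

$$|z_a|\lesssim\frac v\omega,\qquad\left|\frac{d^l\dot z_a}{d\tau^l}\right|\lesssim v\,\omega^l,\qquad\left|\frac{d^lS_a}{d\tau^l}\right|\lesssim\kappa\,\omega^l.\tag{8}$$

The basic example is the leading-order quasi-circular inspiral [25] in the centre-of-mass frame. It has $p_a=m_a\dot z_a$, orbital frequency $r_{12}^{-3/2}$, and

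$$r_{12}^4=d^4+\tfrac{256}{5}m_1m_2\lambda .\tag{9}$$

Differentiating these formulas gives (8).

Put $R_a=|x-z_a|$ and $N_a=(x-z_a)/R_a$. The wave field defined by equation (9) of [10], with its higher-order remainder dropped as it is there, is

$$h=h^{\rm pot}+\Pi\Phi_1+\Pi\Phi_2,\qquad\Phi_a=\left[\frac{4S_a}{R_a(1-N_a\cdot\dot z_a)}\right]_{\rm ret}.\tag{10}$$

Here $h^{\rm pot}=h^{(4)}-\sum_a\Pi[4S_a(0)/r_a]$, and $h^{(4)}$ is the near-zone field of [8].

We use the following facts from equations (12), (27), (30) and (31) of [10]. The field $h^{\rm pot}$ is $m_1m_2/d^2$ times a scale-invariant rational function of $x-x_1$, $x-x_2$, $r_1$, $r_2$ and $d$. Its denominators are products of $r_1$, $r_2$, $d$ and $r_1+r_2+d$. It is $O(1/r_a)$ at the punctures and $O(r^{-3})$ at infinity.

From now on, $\kappa$ and $\omega$ without an argument are evaluated at $\rho$. Call a pair $(h,\sigma)$ of TT tensors *admissible* if it is smooth away from the punctures and, for all $l\ge0$,

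$$|\partial^lh|\lesssim\frac\kappa\rho\left(\frac1\rho+\omega\right)^l,\qquad|\partial^l\sigma|\lesssim\left(\frac{v^3}{\rho^2}+\frac{\kappa\omega}\rho\right)\left(\frac1\rho+\omega\right)^l.\tag{11}$$

**Proposition 1.** *If (8) holds and $v$ is small, the fields (10) and (6) are admissible.*

*Proof.* The rational form of $h^{\rm pot}$ allows its expansions at the punctures and at infinity to be differentiated. It depends on time only through $x_1$ and $x_2$. Hence

$$|\partial^lh^{\rm pot}|\lesssim v^2\rho^{-1-l}(1+v^2\rho)^{-2},\qquad|\partial^l\dot h^{\rm pot}|\lesssim v^3\rho^{-2-l}.$$

The bracket in (6) has $l$-th derivatives $\lesssim v^3\rho^{-2-l}$, and Lemma 2 gives the same for its projection. These terms satisfy (11).

For the retarded terms, drop the label $a$ and define

$$X[S](x)=\frac23\int_0^\infty S(-\lambda)\,\frac{(R-\lambda)_+^3}{R}\,d\lambda,\qquad R=|x-z(-\lambda)|.\tag{12}$$

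Since $\Delta^2[(R-\lambda)^3_+/R]=6\,\delta(R-\lambda)/R$, we have $\Delta^2X=\Phi$. We may assume $|\dot z|\le\frac12$. The integral then runs up to the retarded value $\lambda_r\in[2r_a/3,\,2r_a]$, and $R$ lies in the same interval throughout.

The integrand vanishes to third order at $\lambda_r$, so the first three derivatives of $X$ produce no boundary term. The fourth derivative is

$$\partial^4X=\left[\frac{4S\otimes N^{\otimes4}}{R(1-N\cdot\dot z)}\right]_{\rm ret}+\frac23\int_0^{\lambda_r}S(-\lambda)\,\partial^4\frac{(R-\lambda)^3}{R}\,d\lambda .$$

The last kernel is $O(r_a^{-2})$, and $\int_0^{2r}\kappa\,d\lambda\lesssim r\kappa(r)$. Both terms are therefore $\lesssim\kappa(r_a)/r_a$.

We have $\partial\lambda_r=N/(1-N\cdot\dot z)$. By (8), each further derivative costs a factor $1/r_a$ or $\omega(r_a)$. Thus $\mathcal DX$ obeys the first bound in (11).

Both $\mathcal DX$ and $\Pi\Phi$ lie in $L^q$ for $12/5<q<3$. Their difference is biharmonic, so it vanishes.

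Finally, $\dot X=X[\dot S]-\partial_kX[S\dot z^k]$. The same argument applies to these two terms, using $\int_0^{2r}\kappa\omega\,d\lambda\lesssim r\kappa(r)\omega(r)$. It gives the second bound in (11) for $\Pi\dot\Phi$. ∎

At large distances (11) gives $h=O(r^{-5/4})$ and $\partial h=O(r^{-13/8})$, but only $\partial^2h=O(r^{-2})$. The last rate is too slow for the usual weighted spaces of asymptotically flat metrics. We can handle it because, for TT fields, $\partial^2h$ enters the constraints only multiplied by $h$.

## 5. Exact Hybrid Initial Data

### 5.1 Constraint violations

The vacuum constraints are

$$\mathcal H\equiv R[\gamma]-\frac{\pi^i{}_j\pi^j{}_i-\frac12(\pi^i{}_i)^2}{\det\gamma}=0,\qquad\partial_j\pi^j{}_i-\tfrac12\pi^{jk}\partial_i\gamma_{jk}=0,$$

where the indices on $\pi$ are lowered with $\gamma$.

For a trace-free tensor $k$, the part of $\psi^5R[\psi^4(\delta+k)]$ linear in $k$ is $8\partial_i(k_{ij}\partial_j\psi)+\psi\,\partial_i\partial_jk_{ij}$. Put $k=\mathcal F\psi^{-4}h$ for any function $\mathcal F$. All derivatives of $h$ drop out by transversality, and

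$$\psi^5\,\delta R=h_{ij}\left[\psi^{-3}\partial_i\partial_j\mathcal F-2\mathcal F\psi^{-1}\partial_i\partial_j\psi^{-2}\right].\tag{13}$$

Now take $\mathcal F=1$, so that $k=\psi^{-4}h$, and define

$$\chi=\psi^{-1},\quad\bar A=\chi^2A,\quad q=\chi^2\partial\psi,\quad q'=\chi^3\partial^2\psi,$$
$$\eta=\chi h,\quad\eta'=\chi^2\partial h,\quad\eta''=\chi^3\partial^2h .$$

Let $*$ denote a contraction whose coefficients are smooth functions of $\chi\in[0,2]$ and of $k=\chi^3\eta$, for $|k|\le\frac12$. For the data (4), the constraints become

$$-\Delta\psi=F,\qquad\partial_jA^{ij}=J^i,\tag{14}$$

with

$$F=\tfrac18\psi^{-7}|A|^2+\tfrac14\psi^{-1}h_{ij}\partial_i\partial_j\psi^{-2}+Q=\tfrac18\chi^3|\bar A|^2+\eta_{ij}\left(\tfrac32q_iq_j-\tfrac12q'_{ij}\right)+Q,\tag{15}$$

$$Q=\eta*(\bar A*\bar A+\eta*q'+\eta*q*q+\eta''+\eta'*q)+\eta'*\eta',\tag{16}$$

$$J^i=[(\delta+k)^{-1}]^{il}A^{jm}\left(\tfrac12\psi^{-4}\partial_lh_{jm}-\partial_jk_{lm}\right)=\bar A*\eta'+\bar A*\eta*q .\tag{17}$$

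To obtain (17), use $\pi^j{}_i=-(\delta+k)_{im}A^{mj}$ and $A^{ii}=0$.

To obtain (16), recall that $R[\gamma]$ is linear in $\partial^2\gamma$ and quadratic in $\partial\gamma$. The coefficients are homogeneous in $\gamma$ of degrees $-2$ and $-3$, respectively. So $\psi^5R$ is a sum of the terms

$$\partial^2\psi,\quad\chi\,\partial\psi\,\partial\psi,\quad\chi^3\partial^2h,\quad\chi^4\partial\psi\,\partial h,\quad\chi^7\partial h\,\partial h,$$

with coefficients depending only on $k$. Its part without $h$ is $-8\Delta\psi$, and its linear part is (13). What remains is at least quadratic in $h$ and has the form (16). The momentum term of $\psi^5\mathcal H$ is $-\chi^7(|A|^2+k*A*A)$, which supplies the rest of (15).

We can now compute the violation in the hybrid data of [13],

$$\gamma=\psi_{\rm BY}^4\delta+\mathcal Fh,\qquad A=A_{\rm BY}+\mathcal F\sigma .$$

On $U_a$, suppose that $\mathcal F$ equals a fixed function of $r=r_a$ up to $O(v^2)$ in $C^2$. There $\psi_{\rm BY}=\psi_a+O(v^2)$ with all derivatives, by Theorem 1 below with $h=\sigma=0$. The BY terms cancel in $\mathcal H$, and (13) gives

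$$\mathcal H=\psi_a^{-8}\,h_{nn}\left[\mathcal F''-\frac{\mathcal F'}{r}+\frac{6m_a\mathcal F}{r(r+m_a/2)^2}\right]+O(v^4).\tag{18}$$

Freezing the history in (12) at $\tau=0$ changes $h$ by $O(v^3)$ on $U_a$ and turns it into $h^{(4)}$. Up to $O(v^4)$, only the kinetic term of hole $a$ contributes to $h^{(4)}$ there. For that term, $h_{nn}=[3(n\cdot p_a)^2-p_a^2]/m_ar$. Without attenuation, therefore,

$$\mathcal H=\frac{6r^6\,[3(n\cdot p_a)^2-p_a^2]}{(r+m_a/2)^{10}}+O(v^3).$$

For a quasi-circular orbit, the leading term is negative on the line through the holes. Its magnitude peaks at $r=3m_a/4$, outside the horizon. This agrees with the negative violation reported in [13].

### 5.2 Attenuation function

The function used in [13] is $\prod_a(1+a_t^2m_a^2/r_a^2)^{-1}$. For any fixed $a_t$, the bracket in (18) is then analytic and behaves as $6m_a/r^3$ at large $r$. It cannot vanish identically on $U_a$, so the violation remains of order $v^2$. A different choice removes this order.

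**Proposition 2.** *For any admissible $(h,\sigma)$, the hybrid data with*

$$\mathcal F=\prod_{a=1}^2\frac{1-m_a/2r_a}{(1+m_a/2r_a)^3}\tag{19}$$

*satisfy $\mathcal H=O(v^4)$ on $U_1$ and $U_2$.*

*Proof.* On $U_a$, the factor belonging to the other hole is $1+O(v^2)$ with all derivatives. In the variable $y=\psi_a$, the bracket in (18) is proportional to

$$(y-1)\mathcal F_{yy}+3\mathcal F_y+12y^{-2}\mathcal F .$$

This vanishes for $\mathcal F=2y^{-3}-y^{-2}$, which is the factor of hole $a$ in (19). ∎

Each factor in (19) is the static lapse $\mathcal N$ times $\psi_a^{-2}$. The tensor $\psi_a^{-2}h$ is TT for the Schwarzschild metric, and the cancellation reflects the classical static equation $\nabla\nabla\mathcal N=\mathcal N\,{\rm Ric}$ [26].

Far from the holes, (19) changes $h$ only by a relative amount $O(m_a/r_a)$, which is beyond the PN order retained. It does not repair the momentum constraint, so we now solve (14) in full.

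### 5.3 Solving the constraints

We keep $h$ and $\sigma$ fixed, with no attenuation, and take as unknowns a scalar density $f$ and a vector density $j$. Define

$$u(x)=\frac1{4\pi}\int\frac{f(y)}{|x-y|}\,d^3y,\qquad B(x)=\frac1{8\pi}\int\mathsf A(x-y;j(y))\,d^3y .\tag{20}$$

Let $\psi$ be given by (2) and (3), and let $A=A_{\rm BY}+\sigma+B$. Since $B$ is longitudinal, the TT parts of $\gamma$ and $A$ are exactly $h$ and $\sigma$. The constraints (14) hold if $(f,j)$ is a fixed point of

$$\mathcal T(f,j)=(F,J).$$

To measure the densities, introduce the weights

$$w=\frac{\kappa\omega}s,\qquad\alpha=\frac v{s^2}+w,\qquad\beta=\frac{v^2}{s^2}+w .$$

Let $\mathcal B_x$ be the ball of radius $s(x)/2$ about $x$, and let $[f](x)$ be the $L^4$ mean of $f$ over $\mathcal B_x$. We work in the Banach space with norm

$$\|(f,j)\|=\sup\frac{[f]}{\alpha^2}+\sup\frac{|j|}{\alpha\beta}.$$

Local means are used because pointwise estimates of $\partial^2u$ would lose a logarithm on the oscillating wave train.

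**Theorem 1.** *There are constants $v_0,c_0,C>0$ such that the following hold for $v<v_0$ and every admissible $(h,\sigma)$.*

*(i) The map $\mathcal T$ has exactly one fixed point with $\|(f,j)\|\le c_0v^{-2}$, and its norm is at most $C$.*

*(ii) The resulting data (4) are smooth away from the punctures and solve both vacuum constraints. The punctures are asymptotically flat ends of masses exactly $m_1$ and $m_2$. Moreover,*

$$|u|\lesssim v^2/s,\qquad|\partial u|\lesssim v^2/s^2,\qquad|B|\lesssim v^2\alpha .$$

*(iii) Start from $f=j=0$, or from the unattenuated hybrid data. After $N$ applications of $\mathcal T$,*

$$|\psi^{(N)}-\psi|\le(Cv^2)^{N+1}\psi,\qquad|A^{(N)}-A|\le(Cv^2)^{N+1}\alpha$$

*at every point away from the punctures.*

The proof uses one potential estimate. Let $W(s)>0$ be a weight with $|d\log W/d\log s|\lesssim1$, and set

$$I_l[W](x)=\int\frac{W(s(y))}{(s(x)+|x-y|)^l}\,d^3y .$$

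**Lemma 3.** *If $[f]\le W$ and $|j|\le W$, then*

$$|u|\lesssim I_1[W],\qquad|\partial u|+|B|\lesssim I_2[W],\qquad[\partial^2u]\lesssim I_3[W].$$

*Proof.* The function $s$ is 1-Lipschitz, so $s$ and $W$ vary by bounded factors on the ball of radius $3s(x)/4$ about $x$. Split the densities at the boundary of this ball.

For the inner part, Hölder's inequality bounds $u$, $\partial u$ and $B$. The Calderón–Zygmund inequality in $L^4$ [27] bounds $[\partial^2u]$. In each case the result is $\lesssim s^{3-l}W(x)\lesssim I_l[W](x)$.

For the outer part, the kernel is $\lesssim(s(x)+|x-y|)^{-l}$. As a function of $y$, this bound varies by a bounded factor on each $\mathcal B_z$. Also, $y\in\mathcal B_z$ whenever $|y-z|<s(y)/3$. By Fubini's theorem we may thus replace $|f|$ by its mean over $\mathcal B_z$, which is at most $W(z)$. The same applies to $j$. ∎

Clearly $I_l[W]\le s^{-l}\int W$. Direct integration, using $w\le v^5/s$ and $s(y)\le s(x)+|x-y|$, gives

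$$\int\alpha^2\lesssim v^2,\qquad I_1[w^2]\lesssim v^{10}\log\frac1v,\qquad I_2[w^2]\lesssim\min\left(\frac{v^{10}}s,\frac{v^2}{s^2}\right)\lesssim v^5w .\tag{21}$$

Since $\alpha\beta\lesssim v^3s^{-4}+w^2/v$, it follows that $I_2[\alpha\beta]\lesssim v^2\alpha$. Lemma 3 now yields

$$s|u|+s^2|\partial u|+s^3[\partial^2u]+\frac{|B|}{\alpha}\lesssim v^2\,\|(f,j)\| .\tag{22}$$

*Proof of Theorem 1.*

*Step 1: the map is bounded.* Suppose $\|(f,j)\|\le c_0v^{-2}$ with $c_0$ small. By (22) and (3), we have $|u|\le\frac12$ and $\mu_a$ is close to $m_a$. So $\chi\le2$, and $\chi$ is comparable to $\rho/s$. Then (11) and (22) give

$$|\bar A|\lesssim\alpha,\qquad|q|\lesssim s^{-2},\qquad[q']\lesssim s^{-3},$$
$$|\eta|\lesssim v^2/s,\qquad|\eta'|\lesssim\beta,\qquad|\eta|\,|\eta''|\lesssim\beta^2 .\tag{23}$$

In particular $|k|\lesssim v^2$. We also have $\beta\le\alpha$ and $v^2s^{-4}\le\alpha^2$. Every monomial in (15) and (16) therefore has local mean $\lesssim\alpha^2$, and every monomial in (17) is $\lesssim\alpha\beta$. Hence $\|\mathcal T(f,j)\|\le C$, and $\mathcal T$ maps the ball into itself for small $v$.

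*Step 2: the map is a contraction.* Take two points of the ball at distance $\varepsilon$. By (22) and (3), their bare masses differ by $O(v^2\varepsilon)$, and so $|\delta\chi|\lesssim v^2\varepsilon\chi$. The quantities $\eta,\eta',\eta''$ change by relative amounts $O(v^2\varepsilon)$, while

$$|\delta\bar A|\lesssim v^2\varepsilon\,\alpha,\qquad|\delta q|\lesssim v^2\varepsilon\,s^{-2},\qquad[\delta q']\lesssim v^2\varepsilon\,s^{-3}.$$

The coefficients in (15)–(17) are Lipschitz in $(\chi,k)$, and $q'$ occurs at most once in each monomial. Varying one factor at a time gives $\|\delta\mathcal T\|\le Cv^2\varepsilon$.

The contraction principle proves (i). The bounds in (ii) follow from (22). The hybrid data correspond to the fixed point for $h=\sigma=0$, which has norm at most $C$. So (22) also proves (iii), after enlarging $C$.

*Step 3: regularity and ends.* We have $u\in W^{2,4}_{\rm loc}\subset C^{1,1/4}$. The kernel in (20) makes $B$ Hölder continuous.

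Move the terms containing $\partial^2u$ to the left of (14). The equation for $u$ then has principal coefficients $\delta^{ij}+O(v^2)$, which are smooth functions of $x$ and $u$ away from the punctures. Interior Schauder estimates [27], applied alternately to $u$ and to the vector potential of $B$, give smoothness. They also give $u=O(v^2)$ and $B=O(v^3)$ on $U_a$, with all derivatives.

Near $x_a$ we have $k=O(r_a^3)$, $\partial k=O(r_a^2)$ and $u\in C^1$. In the coordinate $y=\mu_a^2(x-x_a)/4r_a^2$, the metric is

$$\left(1+\frac{\mu_ac_a}{2|y|}\right)^4\delta+O(|y|^{-2}),$$

with first derivatives of the error $O(|y|^{-3})$. The extrinsic curvature is $O(|y|^{-4})$. By (3), the mass of this end is $m_a$. ∎

## 6. Properties of the Data

Solving the constraints is useful only if it preserves the physics in the PN data. To check this, we separate the contribution of each hole to the sources. On $D_a$ define

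$$F_a=\tfrac18\psi_a^{-7}|A_a|^2+\tfrac14\psi_a^{-1}h_{ij}\partial_i\partial_j\psi_a^{-2},$$
$$J_a^i=\tfrac12\psi_a^{-4}A_a^{jk}\partial_ih_{jk}-\partial_j(\psi_a^{-4}A_a^{jk}h_{ik}),$$

and set both to zero outside $D_a$. Then $|F_a|\lesssim v^2s^{-4}$ and $|J_a|\lesssim v^3s^{-4}$.

On $D_a$ we have $w\lesssim v^3s^{-2}$, so $[Q]\lesssim v^4s^{-4}$. Replacing $(\psi,A)$ by $(\psi_a,A_a)$ there changes $\chi$ by a relative amount $O(v^2)$. It changes $\bar A$, $q$ and $q'$ by at most constants times

$$v^3s^{-2}+v^5,\qquad v^2s^{-2}+v^4,\qquad v^2s^{-3}+v^6,$$

the last in local mean. Outside $D_1\cup D_2$ we use $[F]\lesssim\alpha^2$ and $|J|\lesssim\alpha\beta$. Together these bounds give

$$[F-F_1-F_2]\lesssim\Lambda+w^2,\qquad|J-J_1-J_2|\lesssim v\Lambda+vws^{-2}+w^2,\tag{24}$$

where

$$\Lambda=v^4s^{-4}+v^6s^{-2}(1+v^2s)^{-2},\qquad\int\Lambda\lesssim v^4,\qquad\int vws^{-2}\lesssim v^6\log\frac1v .$$

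The $h$ term in $F_a$ is a radial function times $h_{nn}$. By Lemma 1 it has no monopole or dipole. The other term is even in $n$, because

$$|A_a|^2=\tfrac92r_a^{-4}\left[p_a^2+2(p_a\cdot n)^2\right].$$

Hence

$$\langle F_a\rangle=\frac{15p_a^2}{16\,r_a^4\psi_a^7},\qquad\langle F_an\rangle=0 .\tag{25}$$

The substitution $t=m_a/2r_a$ then gives

$$\frac1{4\pi}\int F_a=\frac{5p_a^2}{16m_a}+O(v^4),\qquad\frac1{4\pi}\int\frac{F_a}{r_a}=\frac{p_a^2}{8m_a^2}+O(v^6).\tag{26}$$

By (24), (21) and Lemma 3, all other sources contribute $O(v^4)$ to $u(x_a)$. Equation (3) becomes

$$\mu_a=m_a-\frac{p_a^2}{8m_a}-\frac{m_1m_2}{2d}+O(v^4),\qquad\text{so}\qquad\mu_a+\frac{5p_a^2}{8m_a}=E_a+O(v^4).\tag{27}$$

The coefficients in (26), and the horizon displacement below, are those of perturbative BY theory [28, 29]. Lemma 1 is the reason that the waves do not alter them, although $h$ is itself of order $v^2$ near the holes.

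### 6.1 Apparent Horizon Mass

For the PN data (5), the end at $x_a$ has mass

$$E_a\left(1+\frac{E_b}{2d}\right)=m_a+\frac{p_a^2}{2m_a}+O(v^4).$$

It differs at order $v^2$ from the mass used to compute the orbit. The exact data have the correct end masses by construction, and their horizon masses are also correct at this order.

**Theorem 2.** *For small $v$ there is a marginally outer trapped surface near $r_a=m_a/2$, unique among small $C^{2,1/2}$ graphs over that sphere. Its irreducible mass is $m_a[1+O(v^3)]$.*

*Proof.* Drop the label $a$. The factor $\psi_S=c+\mu/2r$ describes Schwarzschild of mass exactly $m$. Its minimal sphere $\Sigma$ lies at $r_*=\mu/2c$ and has area $16\pi m^2$. On $U_a$, with all derivatives,

$$\gamma=\psi_S^4\delta+O(v^2),\qquad K^{ij}=\psi_S^{-10}A_a^{ij}+O(v^3).$$

Consider the graph over $\Sigma$ whose proper height in the Schwarzschild metric is $\zeta$. Its expansion is the mean curvature plus $K(\nu,\nu)-{\rm tr}\,K$, where $\nu$ is the unit normal. This equals

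$$L\zeta+\frac{3\,p\cdot n}{16m^2}+O(v^2+\|\zeta\|^2),\qquad L=-\Delta_\Sigma+\frac1{4m^2}.$$

The eigenvalues of $L$ are $[l(l+1)+1]/4m^2$, so it is invertible. The implicit function theorem gives a unique small solution,

$$\zeta=-\tfrac14\,p\cdot n+O(v^2).$$

The area of this surface, divided by $16\pi m^2$, is

$$1+2\langle\psi-\psi_S\rangle-\tfrac12\psi_S^{-4}\langle h_{nn}\rangle+\tfrac12\langle\zeta L\zeta\rangle+O(v^3).$$

The mean of $h_{nn}$ vanishes by Lemma 1, and $\frac12\langle\zeta L\zeta\rangle=p^2/128m^2+O(v^3)$.

The other hole's term in $\psi$ is harmonic, so $\langle\psi-\psi_S\rangle=\langle u\rangle-u(x_a)$. By (24) and (25),

$$\langle u\rangle-u(x_a)=-\int_0^{r_*}\langle F\rangle\left(\frac1r-\frac1{r_*}\right)r^2dr=-\frac{15p^2}{4m^2}\int_1^\infty\frac{(t-1)\,dt}{(1+t)^7}+O(v^4).$$

The last expression is $-p^2/256m^2+O(v^4)$. The terms of order $v^2$ in the area therefore cancel. ∎

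### 6.2 Waveforms

The TT fields are exactly those of PN theory. It remains to compare the constrained fields with (5).

**Theorem 3.** *For $\rho\ge d/2$,*

$$|\psi-\psi_{\rm PN}|\lesssim\frac{v^4}\rho+v^{10}\log\frac1v,\qquad|A-A_{\rm PN}|\lesssim\frac{v^5\log(1/v)}{\rho^2}+\frac{v^{10}}\rho .$$

*Proof.* Expand the potential of $F_a$ in multipoles about $x_a$. The dipole vanishes by (25), and the remainder is

$$\lesssim\rho^{-3}\int r_a^2|F_a|\lesssim v^2d/\rho^3\lesssim v^4/\rho .$$

By (26) and (27), the monopole combines with $\mu_a/2r_a$ to give $E_a/2r_a+O(v^4/\rho)$. By (24), (21) and Lemma 3, the remaining sources contribute $\lesssim v^4/\rho+v^{10}\log(1/v)$. This proves the first bound.

For the second, note that $A-A_{\rm PN}=B$. The first term of $J_a$ has zero mean on each sphere, by Lemma 1 applied to $T=\partial_ih$. The second is a divergence, with flux $O(v^5)$ through $\partial D_a$ and no flux at the puncture. Hence $\int J_a=O(v^5)$.

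Also, $\int r_a|J_a|\lesssim v^3\log(1/v)$. So $J_a$ contributes $\lesssim v^5\log(1/v)/\rho^2$ to $B$. By (24), (21) and Lemma 3, the remaining sources contribute $\lesssim v^5/\rho^2+v^{10}/\rho$. ∎

At distances of order $d$, the PN data retain terms through $v^5$ in $\gamma$ and in the dimensionless momentum $d\,\pi$. Our corrections to these quantities are $O(v^6)$ and $O(v^7\log(1/v))$. No parameter has to be tuned to obtain this agreement.

### 6.3 Total Mass

At the outer end, $\gamma-\delta=O(r^{-1})$, while $\partial\gamma$ and $K$ are $O(r^{-13/8})$. The scalar curvature is integrable. The ADM energy is therefore well defined [30], even though the wave train extends to infinity. Let $\mathcal E$ be the region outside $D_1\cup D_2$.

**Theorem 4.** *For admissible $(h,\sigma)$,*

$$E_{\rm ADM}=m_1+m_2+\sum_a\frac{p_a^2}{2m_a}-\frac{m_1m_2}d+E_{\rm GW}+O(v^4),\tag{28}$$

*where $E_{\rm GW}=\frac1{64\pi}\int_{\mathcal E}(4|\sigma|^2+|\partial h|^2)$. For the PN fields of Section 4, with $S=S_1+S_2$,*

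$$E_{\rm GW}=\frac45\int_{-\infty}^0|\dot S|^2\,d\tau+O(v^3).\tag{29}$$

*For the inspiral (9), $E_{\rm ADM}=m_1+m_2+O(v^3)$.*

*Proof.* A TT tensor does not contribute to the ADM surface integral, so

$$E_{\rm ADM}=\mu_1+\mu_2+\frac1{2\pi}\int F .$$

By (24), (26) and (27), the bare masses and the two balls together give $E_1+E_2+O(v^4)$.

On $\mathcal E$ we have $\psi=1+O(v^2)$. Then (15), (16) and (23) give $8F=|\sigma|^2-R_2$, up to terms of local mean $\lesssim v^2\alpha^2+vs^{-2}\alpha$. These terms have integral $O(v^4)$ over $\mathcal E$. Here $R_2$ is the standard quadratic part of $R[\delta+h]$,

$$R_2=-\tfrac14|\partial h|^2+\partial_k\left(h_{ij}\partial_kh_{ij}-\tfrac12h_{ij}\partial_jh_{ik}\right).$$

The divergence contributes $O(v^6)$ on $\partial\mathcal E$ and nothing at infinity. This proves (28).

To prove (29), put $\Phi=\Phi_1+\Phi_2$ and $\Phi_0=4S(t-r)/r$. Choose $r_0$ comparable to $d$, with both balls inside $r<r_0/2$. Let $\vartheta(r)$ be a cutoff that vanishes for $r<r_0$ and equals 1 for $r>2r_0$. Write $\partial_\mu$ for a space or time derivative at $t=0$. There are three errors to estimate.

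- For $r>r_0$, the retarded times differ from $-r$ by at most $|z_a|\lesssim\min(v/\omega,\,d+vr)$. By (8), $|\partial_\mu[\vartheta(\Phi-\Phi_0)]|\lesssim vw+v^2r^{-2}$. Its $L^2$ norm is $O(v^2)$, and $\Pi$ does not increase this norm.
- The fields $\partial_\mu h^{\rm pot}$, $\partial_\mu\Pi[(1-\vartheta)\Phi]$ and the last term of (6) are $\lesssim v^2\rho^{-2}$, by Lemma 2 and the proof of Proposition 1. Their $L^2(\mathcal E)$ norms are $O(v^3)$.
- On $D_a$, the kernel of $\Pi$ gives $|\partial_\mu\Pi(\vartheta\Phi_0)|\lesssim\int_{r>r_0}r^{-3}(w+v^2r^{-2})\,d^3x\lesssim v^6$. Its $L^2(D_a)$ norm is $O(v^3)$.

Thus, up to $O(v^2)$, the $L^2(\mathcal E)$ norms of $\partial h$ and $2\sigma$ equal the $L^2(\mathbb R^3)$ norms of $\partial\Pi(\vartheta\Phi_0)$ and $\Pi(\vartheta\dot\Phi_0)$.

The Cartesian components of $\vartheta\Phi_0$ depend only on $r$, so their Fourier transforms are also radial. The symbol of $\Pi$ is a rank-two projector on the five-dimensional space of trace-free symmetric tensors. Its average over directions is $2/5$ times the identity. Each of the two squared norms is therefore

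$$\frac25\cdot64\pi\int_{-\infty}^0|\dot S|^2d\tau+O(v^4).$$

The norms themselves are $O(v)$, and (29) follows.

For the inspiral (9),

$$|\dot S|^2=8(m_1m_2)^2r_{12}^{-5}\,[1+O(v^5)],\qquad\dot r_{12}=-\tfrac{64}5m_1m_2\,r_{12}^{-3}.$$

Equation (29) then gives $E_{\rm GW}=m_1m_2/2d+O(v^3)$. The kinetic and potential terms in (28) add up to $-m_1m_2/2d+O(v^4)$, and the two contributions cancel. ∎

Equation (29) is the quadrupole formula, obtained here for exact vacuum data. The total mass is that of two holes at rest at infinite separation, as it should be when all the emitted radiation is still on the slice.

## 7. Conclusion

For widely separated nonspinning holes, the PN waves of the entire inspiral can be included in an exact solution of both constraints. The gauge and the wave field are unchanged, and the masses are prescribed. The constraint violation held responsible for the mass loss in [11, 13] is absent. The horizon masses, the exterior fields and the total energy agree with PN theory to the orders in Theorems 2–4. Where only the BY solver is available, the function (19) removes the leading Hamiltonian violation near the holes with no further elliptic solve.

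We have not computed $v_0$, so Theorem 1 is not known to cover the separation $d=8M$ used in [13]. Nor have we proved anything about eccentricity or spurious radiation in an evolution, or that the surfaces of Theorem 2 are outermost.

Two further steps are natural. On the numerical side, the iteration (20) can be tested at practical separations, since it needs only flat elliptic solvers. On the analytic side, the PN field near each hole could be replaced by one that models its boost and tidal distortion more accurately. Theorem 1 applies to any such TT field that satisfies (11).
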